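\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Anti-selfdual Lagrangians: A direct proof of the nonlinear variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Ghoussoub's nonlinear variational principle solves equations such as $0\in\Lambda u+Bu+f+\partial\varphi(u)$, with $\Lambda$ weakly continuous and conservative, by showing that an anti-selfdual Lagrangian vanishes somewhere on the graph of $\Lambda$. The known proofs go through anti-selfdual Hamiltonians and a min-max theorem of Ky Fan type. We give a proof that needs neither. It applies Brouwer's theorem to one explicit map of a polytope, and Jensen's inequality at the fixed point. Boundary terms and unbounded operators require no extra work. The principle in turn implies Brouwer's theorem, so this input cannot be avoided. We also make explicit two conditions that the original proof uses tacitly, and show that the statement is false without either one.

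\tableofcontents

\section{Introduction}
The theory of anti-selfdual (ASD) Lagrangians \cite{G1} solves equations that are not of Euler-Lagrange type by finding zeroes of non-negative functionals. In \cite{G2}, Ghoussoub extended it to boundary value problems such as
\[
-\Lambda u-Bu-f\in\partial\varphi(u),\qquad b_1u=a.
\]
Here $\varphi$ is convex, $B$ is linear and skew up to boundary operators $(b_1,b_2)$, and $\Lambda$ is nonlinear with $\br{u}{\Lambda u}=0$. The model is the convection term $\Lambda u=(u\cdot\nabla)u$ of the Navier-Stokes equations. His main result, \cite[Theorem 3.2]{G2}, asserts that under a coercivity condition the functional
\[
I(x)=L(x,Bx+\Lambda x)+\ell(b_1x,b_2x)
\]
has minimum zero, where $L$ is an ASD Lagrangian and $\ell$ is a self-dual boundary Lagrangian.

The proof in \cite{G2} has three stages. It develops the properties of the Hamiltonian $H_L$, obtaining $H_L(x,-x)\le0$ by biconjugation. It then writes $I(x)=\sup_yM(x,y)$ for a kernel $M$ built from $H_L$. Finally it invokes the Brezis-Nirenberg-Stampacchia form \cite{BNS} of Ky Fan's inequality \cite{F2}. That theorem rests on Fan's extension \cite{F1} of the Knaster-Kuratowski-Mazurkiewicz lemma, which can in turn be derived from Brouwer's theorem. The later treatments known to us \cite{G3,GM,G4} also go through Hamiltonians and Ky Fan's inequality.

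We go from Brouwer's theorem to the result in one step. Anti-selfduality already presents $I$ as a supremum of functions $f_{y,q}$ indexed by \emph{pairs} $(y,q)\in X\times X^*$. Taking the supremum in $q$ first produces the Hamiltonian, which is only semi-continuous and may be infinite. The $f_{y,q}$ themselves are finite and continuous, so their positive parts can serve as barycentric weights. If $I$ had no zero, finitely many of them would define a map
\[
T(x)=\frac{\sum_i f_i^+(x)\,y_i}{\dist(x,K)+\sum_i f_i^+(x)}
\]
of a polytope into itself, and $T$ could have no fixed point. Coercivity enters through the term $\dist(x,K)$, where $K$ is a weakly compact set. The Hamiltonian survives only as notation for the coercivity hypothesis.

The device of a finite cover followed by a barycentric map is classical. The closest argument we know is the proof of the Debrunner-Flor lemma \cite{DF} given in \cite[Lemma 1.7]{Ph}. The same device underlies Browder's fixed point theorem \cite{Br} and a standard proof of Ky Fan's inequality. Positive parts appear as weights in Nash's paper \cite{Na}, and replacing a monotone set by a convex function that dominates the pairing is Fitzpatrick's idea \cite{Fi}. The Debrunner-Flor lemma itself asks for compactness and weak-to-norm continuity, which are not available here. Our contribution is to run the device directly on the Lagrangian, with coercivity built into the map.

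Read literally, \cite[Theorem 3.2]{G2} is false. Its proof uses that $\ell(0,0)$ is finite and that certain limits remain in the domain of $\Lambda$. It also uses anti-selfduality on the graph of $\Lambda$ with the sign opposite to the printed definition. We state the theorem with these three points made explicit and with no other restriction. Our closedness condition is weaker than the one in the later form of the principle \cite[Theorem 1.1]{GM}, and our argument proves that form as well.

Section 2 contains the definitions and the one inequality we need, and Section 3 contains the proof. In Section 4 we deduce a nonlinear Lax-Milgram theorem and apply it to the stationary Navier-Stokes equation and to Brouwer's theorem. Section 5 gives a counterexample for each of the three points above.

\section{Basic properties of anti-selfdual Lagrangians}
Throughout, $X$ is a real reflexive Banach space and $H_1,H_2$ are real Hilbert spaces. For $L:X\times X^*\to\R\cup\{+\infty\}$, let $\Dom(L)$ be the set where $L$ is finite and let $\Dom_1(L)$ be its projection on $X$. Put
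\begin{align*}
L^*(p,x)&=\sup\{\br{y}{p}+\br{x}{q}-L(y,q);\ (y,q)\in X\times X^*\},\\
H_L(x,y)&=\sup\{\br{y}{q}-L(x,q);\ q\in X^*\}.
\end{align*}

\begin{definition}\rm
A proper convex lower semi-continuous function $L$ on $X\times X^*$ is an \emph{anti-selfdual Lagrangian} if $L^*(p,x)=L(-x,-p)$ for all $(x,p)$. A function $\ell:H_1\times H_2\to\R\cup\{+\infty\}$ is a \emph{self-dual boundary Lagrangian} if its Legendre transform satisfies $\ell^*(-r,s)=\ell(r,s)$ for all $(r,s)$.
\end{definition}
The standard ASD Lagrangian is $L(x,p)=\varphi(x)+\varphi^*(-p)$, with $\varphi$ proper, convex and lower semi-continuous. If $\varphi(0)$ is finite, then $H_L(0,-x)=\varphi(x)-\varphi(0)$.

Fix such a pair $L,\ell$. Let $B:D(B)\subset X\to X^*$ and $(b_1,b_2):D(b_1,b_2)\subset X\to H_1\times H_2$ be linear, possibly unbounded, and suppose that
\begin{equation}\label{green}
\br{x}{Bx}=\tfrac12\big(\|b_2x\|^2-\|b_1x\|^2\big)\qquad\text{for all }x\in S:=D(B)\cap D(b_1,b_2).
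\end{equation}
We write $N$ for the Lagrangian called $L_{B,\ell}$ in \cite{G2}:
\[
N(x,p)=\begin{cases}L(x,Bx+p)+\ell(b_1x,b_2x)&\text{if }x\in S,\\ +\infty&\text{otherwise.}\end{cases}
\]
It is convex, and $\Dom_1(N)$ is contained in the convex set $D:=\Dom_1(L)\cap S$.

\begin{lemma}\label{fenchel}
We have $N(x,p)+\br{x}{p}\ge0$ on $X\times X^*$. If equality holds at $(x,p)$, then $x\in D$ and
\[
(-Bx-p,-x)\in\partial L(x,Bx+p),\qquad \ell(b_1x,b_2x)=\tfrac12\big(\|b_2x\|^2-\|b_1x\|^2\big).
\]
\end{lemma}
\noindent{\bf Proof:} Fenchel's inequality gives
\begin{align*}
2L(x,q)&=L(x,q)+L^*(-q,-x)\ge-2\br{x}{q},\\
2\ell(r,s)&=\ell(r,s)+\ell^*(-r,s)\ge\|s\|^2-\|r\|^2,
\end{align*}
with equality in the first line exactly when $(-q,-x)\in\partial L(x,q)$. For $x\in S$, take $q=Bx+p$ and $(r,s)=(b_1x,b_2x)$, add the two lines, and use (\ref{green}). Equality in the sum forces equality in both lines. \hfill$\square$

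\section{The nonlinear variational principle}
\begin{definition}\rm
A map $\Lambda:D(\Lambda)\subset X\to X^*$ is \emph{regular conservative} if $\br{x}{\Lambda x}=0$ on $D(\Lambda)$, and $\Lambda x_k\rightharpoonup\Lambda x$ whenever $x_k\rightharpoonup x$ with $x_k,x\in D(\Lambda)$. We call $N$ \emph{anti-selfdual on the graph of} $\Lambda$ if
\begin{equation}\label{graph}
N(x,\Lambda x)=N^*(-\Lambda x,-x)\qquad\text{for all }x\in D(\Lambda).
\end{equation}
\end{definition}
We ask only for sequential continuity, which is the weaker requirement and the one checked in applications. Identity (\ref{graph}) is the form used in the first line of the proof in \cite{G2}; see Example 5. It holds for every $\Lambda$ when $N$ is an ASD Lagrangian.

\begin{theorem}\label{main}
Let $L$ be an ASD Lagrangian on $X\times X^*$ with $H_L(0,x)\to+\infty$ as $\|x\|\to\infty$. Let $\ell$ be a self-dual boundary Lagrangian, and let $B,b_1,b_2$ satisfy (\ref{green}). Let $\Lambda$ be a regular conservative map such that $D\subset D(\Lambda)$ and $N$ is anti-selfdual on the graph of $\Lambda$. Assume also that
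\begin{enumerate}
\item[(i)] $\ell(0,0)<+\infty$;
\item[(ii)] the closure $K$ of $\{x\in D;\ H_L(0,-x)\le\ell(0,0)\}$ is contained in $D(\Lambda)$.
\end{enumerate}
Set $I(x)=L(x,Bx+\Lambda x)+\ell(b_1x,b_2x)$ for $x\in D$, and $I(x)=+\infty$ otherwise. Then there is $\bar x\in D$ such that
\begin{gather*}
I(\bar x)=\inf_{x\in X}I(x)=0,\\
(-\Lambda\bar x-B\bar x,-\bar x)\in\partial L(\bar x,B\bar x+\Lambda\bar x),\\
\ell(b_1\bar x,b_2\bar x)=\tfrac12\big(\|b_2\bar x\|^2-\|b_1\bar x\|^2\big).
\end{gather*}
\end{theorem}
Conditions (i) and (ii) are the two tacit assumptions. The first holds for the quadratic boundary Lagrangians used in \cite{G2}. The second is automatic if $D$ or $D(\Lambda)$ is closed, and in particular if $\Lambda$ is defined everywhere.

We use two standard facts on weak compactness. Closed bounded convex subsets of $X$ are weakly compact, and a subset of $X$ is weakly compact if and only if it is weakly sequentially compact (Eberlein-\v Smulian). The only other tool is Brouwer's theorem.

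\begin{lemma}[Brouwer]\label{brouwer}
If $P$ is the convex hull of a nonempty finite subset of a normed space, then every continuous map $T:P\to P$ has a fixed point.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}:} On $D(\Lambda)$ we have $I(x)=N(x,\Lambda x)+\br{x}{\Lambda x}$. By Lemma \ref{fenchel}, it suffices to find a point where $I\le0$.

Coercivity excludes $L(0,\cdot)\equiv+\infty$, so $0\in D$. The set $K$ contains $0$, because $H_L(0,0)\le0\le\ell(0,0)$. It is closed and convex, and it is bounded by coercivity and (i). Hence it is weakly compact.

For $(y,q)\in\Dom(N)$, define a weakly sequentially continuous function on $D(\Lambda)$ by
\[
f_{y,q}(x)=-\br{y}{\Lambda x}-\br{x}{q}-N(y,q).
\]
Identity (\ref{graph}) and the definition of $K$ say, respectively, that
\begin{align}
\sup_{y,q}f_{y,q}(x)&=I(x)&&\text{for }x\in D(\Lambda),\label{in}\\
\sup_{q}f_{0,q}(x)&=H_L(0,-x)-\ell(0,0)>0&&\text{for }x\in D\setminus K.\label{out}
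\end{align}

Suppose that $I>0$ on $K$. The sets $\{x\in K;\ f_{y,q}(x)\le0\}$ are weakly sequentially compact, hence weakly compact, and by (\ref{in}) their intersection is empty. So there are finitely many $f_i=f_{y_i,q_i}$, $1\le i\le n$, with $\max_if_i>0$ on $K$. Put $y_0=0$, let $P\subset D$ be the convex hull of $y_0,\dots,y_n$, and define
\[
T(x)=\frac{\sum_{i=1}^n f_i^+(x)\,y_i}{\dist(x,K)+\sum_{i=1}^n f_i^+(x)}\qquad(x\in P),
\]
where $f^+=\max(f,0)$. The denominator is positive both on and off $K$. Thus $T$ maps $P$ continuously into itself, and it has a fixed point $x$.

Let $\lambda_0,\dots,\lambda_n$ be the terms of the denominator at $x$, normalized to have sum $1$, so that $x=\sum\lambda_iy_i$. If $\lambda_0>0$, then $x\in D\setminus K$, and (\ref{out}) provides $q_0$ with $f_{0,q_0}(x)>0$. Therefore $f_{y_i,q_i}(x)>0$ whenever $\lambda_i>0$. Summing over these indices and putting $q=\sum\lambda_iq_i$, we get
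\begin{align*}
0<\sum\lambda_if_{y_i,q_i}(x)&=-\br{x}{\Lambda x}-\br{x}{q}-\sum\lambda_iN(y_i,q_i)\\
&\le-\br{x}{q}-N(x,q)\le0,
\end{align*}
by conservativity, the convexity of $N$, and Lemma \ref{fenchel}. This is a contradiction. \hfill$\square$

\begin{remark}\label{tested}\rm
The continuity of $\Lambda$ was used only through the weak sequential continuity of $x\mapsto\br{y}{\Lambda x}$ for $y\in D$.
\end{remark}

The same argument proves the later, non-conservative form of the principle, which is due to Ghoussoub \cite{G3} and is restated as \cite[Theorem 1.1]{GM}.

\begin{theorem}
Let $L$ be an ASD Lagrangian such that $D=\Dom_1(L)$ is closed. Let $\Lambda:D\to X^*$ be weak-to-weak sequentially continuous, with $x\mapsto\br{x}{\Lambda x}$ weakly sequentially lower semi-continuous. If $H_L(0,-x)+\br{x}{\Lambda x}\to+\infty$ as $\|x\|\to\infty$ in $D$, then $I(x)=L(x,\Lambda x)+\br{x}{\Lambda x}$ has minimum zero on $D$.
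\end{theorem}
\noindent{\bf Proof:} Repeat the proof with $N=L$, adding $\br{x}{\Lambda x}$ to each $f_{y,q}(x)$. These functions are weakly sequentially lower semi-continuous and norm continuous, which is all that was needed, and (\ref{in}) still holds. Let $K$ be the intersection of $D$ with a closed ball so large that $K\ne\emptyset$ and $H_L(0,-x)+\br{x}{\Lambda x}>0$ on $D\setminus K$. This replaces (\ref{out}). If $0\notin D$, then $H_L(0,\cdot)\equiv-\infty$, so $K=D$ and we omit $y_0$. In the last display, the added term cancels $-\br{x}{\Lambda x}$. \hfill$\square$

\section{A nonlinear Lax-Milgram theorem and applications}
The next result is \cite[Theorem 4.1]{G2}, with the finiteness of $\varphi(0)$ made explicit. No domain is assumed to be closed.

\begin{theorem}\label{LM}
Let $\varphi:X\to\R\cup\{+\infty\}$ be convex and lower semi-continuous, with $\varphi(0)<+\infty$ and $\varphi(x)/\|x\|\to+\infty$ as $\|x\|\to\infty$. Let $A$ be a linear map into $X^*$ with $\br{x}{Ax}=0$ on its domain, and let $\Lambda$ be regular conservative. Suppose both are defined on $\Dom(\varphi)$. Then for each $f\in X^*$, the functional
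\[
\varphi(x)+\br{x}{f}+\varphi^*(-\Lambda x-Ax-f)
\]
has minimum zero on $\Dom(\varphi)$, attained at a solution of $0\in\Lambda x+Ax+f+\partial\varphi(x)$.
\end{theorem}
\noindent{\bf Proof:} Put $\psi=\varphi+f$ and $L(x,p)=\psi(x)+\psi^*(-p)$. Take $B=0$ on $X$, $H_1=H_2=\{0\}$ and $\ell=0$. Then $N=L$, $D=\Dom(\varphi)$, the function $H_L(0,-x)=\psi(x)-\psi(0)$ is coercive, and $K=\{\psi\le\psi(0)\}\subset D$. Since $\br{y}{Ax}=-\br{x}{Ay}$ for $x,y\in D$, Remark \ref{tested} lets us apply Theorem \ref{main} to $\Lambda+A$ on $D$. At a zero of the functional, equality holds in Fenchel's inequality for $\varphi$, which is the stated inclusion. \hfill$\square$

\subsection*{Example 1: The stationary Navier-Stokes equation}
Let $\Omega\subset\R^3$ be a bounded domain, $X=\{u\in H^1_0(\Omega;\R^3);\ \operatorname{div}u=0\}$, and $\varphi(u)=\frac\nu2\int_\Omega|\nabla u|^2$ with $\nu>0$. Define $\Lambda:X\to X^*$ by
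\[
\br{v}{\Lambda u}=\int_\Omega(u\cdot\nabla)u\cdot v=-\int_\Omega(u\cdot\nabla)v\cdot u.
\]
Taking $v=u$ shows that $\Lambda$ is conservative. The second expression and the compact embedding $H_0^1\subset L^4$ show that it is regular. For each $f\in X^*$, Theorem \ref{LM} therefore gives a weak solution $u\in X$ of $(u\cdot\nabla)u+f=\nu\Delta u-\nabla p$, as in \cite{G2}.

\subsection*{Example 2: The principle implies Brouwer's theorem}
Let $g$ be a continuous self-map of the closed unit ball $C\subset\R^n$, and put $F(x)=x-g(x)$. On $Q=C\times[0,1]\subset\R^{n+1}$ define
\[
\Lambda(x,t)=\big(tF(x),-\br{x}{F(x)}\big),\qquad\varphi(x,t)=-3t,
\]
with $\varphi=+\infty$ off $Q$. The map $\Lambda$ is continuous and conservative, so Theorem \ref{LM} gives $(x,t)\in Q$ with
\[
t\br{y-x}{F(x)}\ge\big(3+\br{x}{F(x)}\big)(s-t)\qquad\text{for all }(y,s)\in Q.
\]
Since $|\br{x}{F(x)}|\le2$, the choice $(y,s)=(x,1)$ gives $t=1$. The choice $(y,s)=(g(x),1)$ then gives $F(x)=0$. Thus any proof of Theorem \ref{main} also proves Brouwer's theorem.

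\section{The role of the hypotheses}
Each example below satisfies every hypothesis printed in \cite[Theorem 3.2]{G2}, and yet $I$ has no zero. In each, $L(x,p)=\varphi(x)+\varphi^*(-p)$ with $\varphi$ finite, continuous, convex and coercive.

\subsection*{Example 3: Condition (i) cannot be dropped}
Let $X=\R^2$, $\varphi(x)=|x|$, $\Lambda=0$ on $X$, and $e=(1,1)$. Let $b_1x=x_1$, $b_2x=x_2$ and $Bx=\frac12(x_2-x_1)e$, so that (\ref{green}) holds. Put $\ell(r,s)=-r-s$ if $r-s=2$, and $\ell(r,s)=+\infty$ otherwise. Then
\[
\ell^*(-r,s)=\sup_{t\in\R}\{-r(t+1)+s(t-1)+2t\}=\ell(r,s).
\]
On the line $x_1-x_2=2$ we have $Bx=-e$, which lies outside the unit ball $\Dom(\varphi^*)$. Hence $I=N(\cdot,0)\equiv+\infty$. For $y=(t+1,t-1)$ we have $N(y,e)=\sqrt{2t^2+2}-2t$, which tends to $-\infty$ as $t\to+\infty$. Hence also $N^*(0,\cdot)\equiv+\infty$. So (\ref{graph}) holds, with either sign, and so does (ii).

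\subsection*{Example 4: Condition (ii) cannot be dropped}
Let $S$ be a proper dense subspace of a Hilbert space $X$, choose $a\notin S$, and put $\varphi(x)=\frac12\|x-a\|^2$. Let $B$ and $\Lambda$ be zero with domain $S$, and take $H_1=H_2=\{0\}$ and $\ell=0$. Density gives $N^*=L^*$, so (\ref{graph}) holds, with either sign, and so does (i). But $I(x)=\frac12\|x-a\|^2>0$ for all $x\in S$.

\subsection*{Example 5: The sign in (\ref{graph})}
The definition printed in \cite[Section 2]{G2} reads $N^*(\Lambda x,x)=N(-x,-\Lambda x)$. It is equivalent to (\ref{graph}) when $\Lambda$ is odd, and both hold when $N$ is an ASD Lagrangian. In general it is not sufficient. Take $X=\R$, $\varphi(x)=\frac12x^2-x$, $S=D(\Lambda)=\{0\}$, $\Lambda0=-1$, $H_1=H_2=\{0\}$ and $\ell=0$. Then (i) and (ii) hold, and $N(0,p)=\frac12(1-p)^2$. Thus $N^*(\Lambda0,0)=0=N(0,-\Lambda0)$, while $I(0)=2$.

\begin{thebibliography}{99}
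\bibitem{BNS} H. Brezis, L. Nirenberg and G. Stampacchia, \emph{A remark on Ky Fan's minimax principle}, Boll. Un. Mat. Ital. (4) 6 (1972), 293--300.
\bibitem{Br} F. E. Browder, \emph{The fixed point theory of multi-valued mappings in topological vector spaces}, Math. Ann. 177 (1968), 283--301.
\bibitem{DF} H. Debrunner and P. Flor, \emph{Ein Erweiterungssatz f\"ur monotone Mengen}, Arch. Math. 15 (1964), 445--447.
\bibitem{F1} K. Fan, \emph{A generalization of Tychonoff's fixed point theorem}, Math. Ann. 142 (1961), 305--310.
\bibitem{F2} K. Fan, \emph{A minimax inequality and applications}, in Inequalities III, Academic Press, 1972, 103--113.
\bibitem{Fi} S. Fitzpatrick, \emph{Representing monotone operators by convex functions}, Proc. Centre Math. Anal. Austral. Nat. Univ. 20 (1988), 59--65.
\bibitem{G1} N. Ghoussoub, \emph{Anti-self-dual Lagrangians: Variational resolutions of non-self-adjoint equations and dissipative evolutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 171--205.
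\bibitem{G2} N. Ghoussoub, \emph{Anti-selfdual Hamiltonians: Variational resolutions for Navier-Stokes and other nonlinear evolutions}, arXiv:math/0503575 (March 2005).
\bibitem{G3} N. Ghoussoub, \emph{Antisymmetric Hamiltonians: Variational resolutions for Navier-Stokes and other nonlinear evolutions}, Comm. Pure Appl. Math. 60 (2007), 619--653.
\bibitem{G4} N. Ghoussoub, \emph{Self-dual Partial Differential Systems and Their Variational Principles}, Springer, 2009.
\bibitem{GM} N. Ghoussoub and A. Moameni, \emph{Anti-symmetric Hamiltonians (II): Variational resolutions for Navier-Stokes and other nonlinear evolutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 223--255. Numbering as in arXiv:math/0702339.
\bibitem{Na} J. Nash, \emph{Non-cooperative games}, Ann. of Math. 54 (1951), 286--295.
\bibitem{Ph} R. R. Phelps, \emph{Lectures on maximal monotone operators}, arXiv:math/9302209.
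\end{thebibliography}

\end{document}
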